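\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\bz}{{\boldsymbol 0}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ov}{\overline}

\begin{document}

\title{AFLT identities of type $A$ and of twisted type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The AFLT $q$-Morris identity evaluates a constant term containing two Macdonald polynomials. We extend it to type $A_n$ with $2n+2$ partitions. The insertions come from generalized Macdonald functions, and the value is a product of Nekrasov factors. We then introduce a Selberg integral of twisted type $D_{n+2}$ containing $n+1$ partitions, and evaluate it as a product of gamma functions.
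\end{abstract}

\maketitle

\section{Introduction}

Let $(z)_\infty=\prod_{i\ge0}(1-zq^i)$, and for $x=(x_1,\dots,x_k)$ put
\[
h=\frac qt,\qquad \kappa=\frac{1-t}{1-q},\qquad
\Delta(x)=\frac1{k!}\prod_{i\ne j}\frac{(x_i/x_j)_\infty}{(tx_i/x_j)_\infty}.
\]
The $q$-Morris identity of Habsieger \cite{Hab} and Kadell \cite{Kad88} amounts to a product formula for the constant term of
\begin{equation}\label{morris}
\Delta(x)\prod_{i=1}^k x_i^a\,\frac{(h/x_i)_\infty}{(bh/x_i)_\infty}.
\end{equation}
It is a $q$-analogue of the Selberg integral. Kadell \cite{Kad97} inserted one Jack polynomial into that integral. Alba, Fateev, Litvinov and Tarnopolsky (AFLT) \cite{AFLT} inserted two, in their work on the AGT correspondence \cite{AGT}. The corresponding identity for \eqref{morris} is due to Albion, Rains and Warnaar \cite{ARW}, and Zhou \cite{Zhou} proved it by constant term methods. See \cite{HJZ} for a Baker--Forrester version.

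The AGT correspondence for $U(n+1)$ calls for Warnaar's $A_n$ Selberg integral \cite{War} with $n+1$ partitions at $0$ and another $n+1$ at $\infty$. In \cite{ARW} the $A_n$ integral is evaluated with two Jack polynomials, and with $n+1$ Schur functions. Going beyond Schur functions is left open there. Morozov and Smirnov \cite{MS} proposed that generalized Jack polynomials are the right insertions, and Zenkevich \cite{Zen} conjectured a $q$-analogue for $n=1$. Recently Chen, Wang and Zhang \cite{CWZ} studied such averages at $q=1$ through a Pieri recursion, and suggested the $q$-case as a next step. We treat all $n$, $q$ and $t$, and then pass outside type $A$.

Fix integers $0=k_0\le k_1\le\dots\le k_n$ and positive integers $a_1,\dots,a_n$. Put $N=n+1$, $A_r=a_r+\dots+a_n$ and $A_N=0$. For sets of variables $x^{(r)}=(x^{(r)}_1,\dots,x^{(r)}_{k_r})$, define
\begin{equation}\label{weight}
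W=\prod_{r=1}^n\Big(\Delta(x^{(r)})\prod_{i}(x_i^{(r)})^{a_r}\Big)
\prod_{r=1}^{n-1}\prod_{i,j}\frac{(qx_j^{(r+1)}/x_i^{(r)})_\infty}{(hx_j^{(r+1)}/x_i^{(r)})_\infty}
\prod_{i}\frac{(h/x_i^{(n)})_\infty}{(bh/x_i^{(n)})_\infty}.
\end{equation}
To take the constant term $\CT$, we expand the last two products in powers of $x_j^{(r+1)}/x_i^{(r)}$ and $1/x_i^{(n)}$, and average each term over the unit torus. Set
\begin{equation}\label{uv}
u_r=q^{A_r}t^{-k_{r-1}}\quad(r\le N),\qquad v_r=q^{A_r}t^{-k_r}\quad(r\le n),\qquad v_N=b.
\end{equation}

For an $N$-tuple of partitions $\bl=(\lambda^{(1)},\dots,\lambda^{(N)})$, let $Q_\bl(u)=Q_\bl[Z_1,\dots,Z_N;u]$ be the generalized Macdonald function of \cite{AFHKSY}, recalled in Section~\ref{s-gen}. For $t=q$ it is the product of Schur functions $\prod_r s_{\lambda^{(r)}}[Z_r]$. In the plethystic notation of Section~\ref{s-not}, let $X_r=\sum_ix_i^{(r)}$ for $r\le n$, $X_0=0$ and $X_N=(b-1)/(1-t)$. Define Laurent polynomials $O_{\bl\bmu}$ in the $x_i^{(r)}$ by expanding, degree by degree in the $Z_r$,
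\begin{multline}\label{defO}
\Omega\Big[\sum_{r=1}^N Z_r\Big(\kappa(h\ov X_{r-1}-\ov X_r)+\frac{t-q}{1-q}\Big)\Big]\,
Q_\bl[\dots,Z_r+X_r-X_{r-1},\dots;u]\\
=\sum_\bmu O_{\bl\bmu}\,Q_\bmu[Z_1,\dots,Z_N;v].
\end{multline}
The Nekrasov factors are
\begin{gather*}
\cN_{\lambda\mu}(z)=\prod_{(i,j)\in\lambda}(1-zq^{j-\lambda_i}t^{i-\mu'_j-1})\prod_{(i,j)\in\mu}(1-zq^{\mu_i-j+1}t^{\lambda'_j-i}),\\
\cN_{\bl\bmu}(u,v)=\prod_{r,s=1}^N\cN_{\lambda^{(r)}\mu^{(s)}}(v_s/u_r).
\end{gather*}
Finally, put $c_\lambda=\prod_{(i,j)\in\lambda}(qt^{\lambda'_j-i}-q^{j-\lambda_i})$ and
\begin{equation}\label{defc}
c_\bl(u)=\prod_{r}c_{\lambda^{(r)}}\prod_{r<s}\Big(\cN_{\lambda^{(s)}\lambda^{(r)}}(u_r/u_s)\prod_{(i,j)\in\lambda^{(r)}}(-q^{-j}t^iu_s/u_r)\Big).
\end{equation}

\begin{thm}\label{thmA}
If all $a_r>\max(|\bl|,|\bmu|)$, then
\[
\CT\, W\,O_{\bl\bmu}=b^{-|\bmu|}\,\frac{c_\bmu(v)}{c_\bl(u)}\,\frac{\cN_{\bl\bmu}(u,v)}{\cN_{\bmu\bmu}(v,v)}\,\CT\, W .
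\]
\end{thm}

The factor $\CT W$ is the product \eqref{ctW}. The bound on the $a_r$ keeps $Q_\bl(u)$ and $Q_\bmu(v)$ away from their poles.

Two special cases link the theorem to earlier work. For $\bl=(\lambda,0,\dots,0)$ and $\bmu=(0,\dots,0,\mu)$,
\[
O_{\bl\bmu}=Q_\lambda[X_1]\,P_\mu\Big[h\ov X_n+\frac{t/b-q}{1-t}\Big].
\]
When $n=1$ this is the insertion of \cite{Zhou}, after inverting and rescaling the variables and complementing $\lambda$. For $\bmu=\bz$,
\[
O_{\bl\bz}=Q_\bl[X_1,X_2-X_1,\dots,X_N-X_n;u].
\]
This case extends the Schur integral of \cite{ARW} to all $q$ and $t$, and the formulas proposed in \cite{MS,Zen} to all $n$, in constant term form.

The closest earlier result is that of Fukuda, Ohkubo and Shiraishi \cite{FOS}; see also \cite{FL,Neg}. They proved that an operator defined by commutation relations with $N$ currents has these Nekrasov products as matrix elements, and they realised it by infinite sums over partitions. Theorem~\ref{thmA} is the constant term counterpart of their theorem, and could presumably be reached from it by residues. Our proof is independent of theirs. It uses two modes of a single current and no hypergeometric transformation.

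We know of no earlier counterpart of our second theorem. Let $\gamma>0$ and $k=k_N\ge k_n$. Introduce a last set of variables
\[
x_i^{(N)}=y_i(1-y_i)\qquad(1\le i\le k),
\]
and now let $X_N=\sum_ix_i^{(N)}$. Put
\[
W^{(\gamma)}=\prod_{r=1}^n\frac1{k_r!}\prod_i(x_i^{(r)})^{a_r}\prod_{i\ne j}\big(1-x_i^{(r)}/x_j^{(r)}\big)^{\gamma}\prod_{i,j}\big(1-x_j^{(r+1)}/x_i^{(r)}\big)^{-\gamma}.
\]
The generalized Jack function $Q^{(\gamma)}_\bl$ is the limit of $Q_\bl(u)$ as $q\to1$ with $t=q^\gamma$. When $\ell(\lambda^{(r)})\le k_r-k_{r-1}$ for all $r$, define
\begin{equation}\label{Lambda}
\Lambda_{k_{r-1}+i}=A_r+\lambda_i^{(r)}\quad(1\le i\le k_r-k_{r-1}),\qquad \theta_i=\Lambda_i+(k-i)\gamma,
\end{equation}
and
\begin{equation}\label{defG}
G_{k,\Lambda}(\alpha,\beta)=\prod_{i=1}^k\frac{\Gamma(\alpha+\theta_i)\Gamma(\beta+\theta_i)\Gamma(1+i\gamma)}{\Gamma(\alpha+\beta+2\theta_i)\Gamma(1+\gamma)}
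\prod_{i<j}\frac{\Gamma(\alpha+\beta+\theta_i+\theta_j-\gamma)}{\Gamma(\alpha+\beta+\theta_i+\theta_j)}.
\end{equation}

\begin{thm}\label{thmD}
Suppose that $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$, that $\ell(\lambda^{(r)})\le k_r-k_{r-1}$ for $r\le N$, and that all $a_r>(1+\gamma)|\bl|^2$. Then
\begin{multline*}
\int_{[0,1]^k}\CT\Big(W^{(\gamma)}Q_\bl^{(\gamma)}[X_1,X_2-X_1,\dots,X_N-X_n]\Big)
\prod_{i}y_i^{\alpha-1}(1-y_i)^{\beta-1}\prod_{i<j}|y_i-y_j|^{2\gamma}\,dy\\
=G_{k,\Lambda}(\alpha,\beta)\prod_{(i,j)\in\Lambda}\frac{j-1+(k-i+1)\gamma}{\Lambda_i-j+1+(\Lambda'_j-i)\gamma}
\prod_{r=1}^n\prod_{i=1}^{k_r}\frac{\Gamma(\Lambda_i-A_r+(k_r-i+1)\gamma)}{\Gamma(\gamma)\Gamma(\Lambda_i-A_r+(k_r-i)\gamma+1)},
\end{multline*}
where the constant term is taken in $x^{(1)},\dots,x^{(n)}$.
\end{thm}

We call this integral twisted of type $D_{n+2}$ for the following reason. The two sheets of the cover $x=y(1-y)$ act as the two spin nodes of the Dynkin diagram. Both interact with $x^{(n)}$, they do not interact with each other, and they have independent exponents $\alpha,\beta$ over $x=0$. A loop around $x=1/4$ exchanges them. This is the twisting used for orthosymplectic quivers in \cite{Tac}. As in Warnaar's integral, the number of variables is free at every step of the chain. To our knowledge Theorem~\ref{thmD} is the first AFLT integral outside type $A$, and is new even for $\bl=\bz$. Its insertions are invariant under each $y_i\mapsto1-y_i$, so it does not by itself prove an orthosymplectic AGT correspondence.

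The proofs have four steps.
\begin{enumerate}
\item \textbf{Intertwining.} The constant term intertwines the operators that define the $Q_\bl$. It therefore joins the components of $\bl$ into a single partition.
\item \textbf{The Pieri formula.} Step (1) carries Macdonald's Pieri formula over to the $Q_\bl$.
\item \textbf{Two recursions.} When all $k_r=0$, both sides of Theorem~\ref{thmA} satisfy two recursions that have a unique solution. Step (1) then gives general $k_r$.
\item \textbf{Roots and an additional point.} Step (1) reduces Theorem~\ref{thmD} to a single Selberg average. We evaluate it by polynomial interpolation, in the spirit of \cite{GX,Zhou}.
\end{enumerate}

Sections~\ref{s-not}--\ref{s-gen} contain notation and background. Steps (1), (2) and (3) occupy Sections~\ref{s-int}, \ref{s-pieri} and \ref{s-rec}. The theorems are proved in Sections~\ref{s-A} and \ref{s-D}.

\section{Basic notation}\label{s-not}

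Until Section~\ref{s-D}, $q$ and $t$ are algebraically independent numbers in $(0,1)$, and $b$ is an indeterminate. Other values follow by continuity wherever both sides are defined.

For partitions we follow \cite{Mac}. Let $\cR$ be the ring of symmetric functions and $\cR^m$ its part of degree $m$. In plethystic brackets, $p_m[A]$ is obtained from $A$ by raising all letters, including $q,t,b,z,u_r$, to the $m$th power. A bar inverts all letters. Put $\Omega[A]=\exp\sum_{m\ge1}p_m[A]/m$. If $A=\sum_\xi n_\xi\,\xi$ is a finite integer combination of monomials, we read $\Omega[A]$ as $\prod_\xi(1-\xi)^{-n_\xi}$. Then
\begin{equation}\label{flip}
\Omega[\ov A]=\Omega[A]\prod_\xi(-\xi)^{n_\xi}.
\end{equation}

Let $M=(1-q)(1-1/t)$, so that $h\ov M=M$. The content of the cell $\square=(i,j)$ is $\chi_\square=q^{j-1}t^{1-i}$. Put
\begin{equation}\label{BD}
B_\lambda=\sum_{\square\in\lambda}\chi_\square,\qquad
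D_\lambda=1-MB_\lambda=\sum_{\square\text{ addable}}\chi_\square-h\sum_{\square\text{ removable}}\chi_\square .
\end{equation}
For a tuple $\bl$ with parameters $u$, the content of a cell in the $r$th component carries an extra factor $u_r$. We write $U=\sum u_r$, $V=\sum v_r$ and
\[
B_\bl(u)=\sum_ru_rB_{\lambda^{(r)}},\qquad D_\bl(u)=U-MB_\bl(u).
\]
By \cite[Theorem 2.11]{NY}, $\cN_{\bl\bmu}(u,v)=\Omega[-E_{\bl\bmu}(u,v)]$, where
\begin{equation}\label{defE}
E_{\bl\bmu}(u,v)=V\,\ov{B_\bl(u)}+h\ov UB_\bmu(v)-M\,\ov{B_\bl(u)}\,B_\bmu(v).
\end{equation}

Let $|\bl|_r=|\lambda^{(1)}|+\dots+|\lambda^{(r)}|$ and $|\bl|=|\bl|_N$. We write $\bn\succ\bl$ if $|\bn|=|\bl|$ and $|\bn|_r\ge|\bl|_r$ for all $r$, with at least one strict inequality.

\section{Macdonald polynomials}\label{s-mac}

We use the following facts from \cite[Chapter VI]{Mac}. The Cauchy identity is $\Omega[\kappa XY]=\sum_\lambda P_\lambda[X]Q_\lambda[Y]$. For $\ell(\lambda),\ell(\mu)\le k$,
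\begin{equation}\label{norm}
\CT\Delta(x)Q_\lambda[X]P_\mu[\ov X]=\delta_{\lambda\mu}\,\omega_k(\lambda),\qquad
\omega_k(\lambda)=\prod_{i=1}^k\frac{(t)_\infty(q^{\lambda_i+1}t^{k-i})_\infty}{(q)_\infty(q^{\lambda_i}t^{k-i+1})_\infty}.
\end{equation}
Consequently the operator $(I_{k,a}f)[Y]=\CT\Delta(x)(x_1\cdots x_k)^a\,\Omega[\kappa hY\ov X]f[X]$ satisfies
\begin{equation}\label{Ika}
I_{k,a}Q_\lambda=h^{|\lambda|+ak}\omega_k(\lambda)\,Q_{\lambda+(a^k)}\qquad(\ell(\lambda)\le k),
\end{equation}
and it kills $Q_\lambda$ when $\ell(\lambda)>k$. The product $Q_\lambda Q_\mu$ involves only $Q_\nu$ with $\nu\supset\lambda$. The coefficient of $Q_{\lambda\cup\mu}$ in it is $1$, because dually $P_{\lambda'}P_{\mu'}$ has leading term $P_{\lambda'+\mu'}$.

Define operators on $\cR$ by
\[
\eta(z)f=\sum_m z^m\eta_mf=\Omega[(1-1/t)zZ]\,f[Z-(1-q)/z].
\]
Then $\eta_0Q_\lambda=D_\lambda Q_\lambda$; see \cite{AFHKSY,BGHT}. From the definition, $[\eta_0,p_1]=-(1-q)\eta_1$.

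\begin{lem}\label{pieri1}
Let $J_\lambda=c_\lambda Q_\lambda$. Then
\[
p_1J_\lambda=\sum_\square\pi(\lambda,\square)J_{\lambda+\square},\qquad
\pi(\lambda,\square)=\frac{\Omega[D_\lambda/\chi_\square-1]}{t-1}.
\]
\end{lem}

\begin{proof}
Let $\square=(i,j)$. By \cite[VI, (6.24)]{Mac} the coefficient is
\[
\frac1{t-1}\prod_{\text{row }i}\frac{1-q^{-a}t^{-l-1}}{1-q^{-a-1}t^{-l-1}}\prod_{\text{column }j}\frac{1-q^{a+1}t^{l}}{1-q^{a+1}t^{l+1}},
\]
where the products run over cells of $\lambda$, and $a,l$ are their arms and legs in $\lambda$. This equals $\pi(\lambda,\square)$, since
\[
D_\lambda=\chi_\square+(1-q)\sum_{m<j}q^{m-1}t^{-\lambda'_m}+(1-1/t)\sum_{m<i}q^{\lambda_m}t^{1-m}.\qedhere
\]
\end{proof}

The next lemma is a form of a result in \cite{BGHT}.

\begin{lem}\label{span}
Let $f_\nu$ be scalars indexed by the partitions of $m+1$. If $\sum_\square\chi_\square^\epsilon\,\pi(\lambda,\square)f_{\lambda+\square}=0$ for $\epsilon=0,1$ and all $|\lambda|=m$, then all $f_\nu$ vanish.
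\end{lem}

\begin{proof}
We have $\eta_1J_\lambda=(1-1/t)\sum_\square\chi_\square\pi(\lambda,\square)J_{\lambda+\square}$. So the functional $J_\nu\mapsto f_\nu$ kills $p_1\cR^m+L\cR^m$, where $L=((1-1/t)p_1-\eta_1)/M$. In the power sum basis the entries of $L$ are polynomials in $q$ and $1/t$. It therefore suffices to prove $p_1\cR^m+L\cR^m=\cR^{m+1}$ at $q=t=1$, where $L=\sum_jjp_{j+1}\partial/\partial p_j$.

We show that $p_\nu$ lies in this sum by induction on the smallest part $j$ of $\nu$. The case $j=1$ is clear. If $j>1$, lower that part by one to get $\lambda$. Then $Lp_\lambda-(j-1)p_\nu$ involves only partitions with smallest part $j-1$.
\end{proof}

\section{Generalized Macdonald functions}\label{s-gen}

In this section $u_1,\dots,u_N$ are indeterminates. Write $Z_{<r}=Z_1+\dots+Z_{r-1}$. On $\cR^{\otimes N}$ define
\begin{gather*}
\eta^{(r)}(z)f=\Omega\big[(1-1/t)z\big(Z_r+(1-1/h)Z_{<r}\big)\big]\,f[\dots,Z_r-(1-q)/z,\dots],\\
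H(z;u)=\sum_{r}u_r\eta^{(r)}(z)=\sum_mH_m(u)z^m .
\end{gather*}
The constant term in $z$ of $\eta^{(r)}(z)$ is $\eta_0$ acting on $Z_r$, plus terms that move degree from $Z_r$ to earlier alphabets. Hence $H_0(u)$ is triangular with respect to $\succ$ in the basis $\prod_rQ_{\lambda^{(r)}}[Z_r]$, and its diagonal entries $D_\bl(u)$ are distinct. The function $Q_\bl(u)$ is defined by
\[
H_0(u)Q_\bl(u)=D_\bl(u)Q_\bl(u),\qquad
Q_\bl(u)=\prod_rQ_{\lambda^{(r)}}[Z_r]+\sum_{\bn\succ\bl}e_{\bl\bn}\prod_rQ_{\nu^{(r)}}[Z_r].
\]
The $e_{\bl\bn}$ are rational functions of the ratios $u_r/u_s$. They are regular wherever $D_\bl(u)\ne D_\bn(u)$ for all $\bn\succ\bl$. For example,
\[
Q_{(0,(1))}(u)=\kappa\Big(p_1[Z_2]+\frac{1-1/h}{1-u_1/u_2}\,p_1[Z_1]\Big).
\]

We put
\[
J_\bl(u)=c_\bl(u)Q_\bl(u),\qquad p=p_1[Z_1+\dots+Z_N],\qquad
\pi(\bl,\square)=\frac{\Omega[D_\bl(u)/\chi_\square-1]}{t-1}.
\]
As for $N=1$, we have
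\begin{equation}\label{comm}
[H_0(u),p]=-(1-q)H_1(u).
\end{equation}

\section{The constant term as an intertwining operator}\label{s-int}

\subsection{One set of variables}

For $X=x_1+\dots+x_k$ and $r\le n$, let
\[
\cV f=\Omega[\kappa\ov X(hZ_{r+1}-Z_r)]\,f[\dots,Z_r+X,Z_{r+1}-X,\dots]
\]
and $S_r^{k,a}f=\CT\Delta(x)(x_1\cdots x_k)^a\,\cV f$. This is a screening operator in the sense of \cite{AKOS}. It raises the degree by $ak$ and commutes with $p$.

\begin{prop}\label{screen}
Suppose that $u_r=q^at^ku_{r+1}$. Let $u'$ be obtained from $u$ by replacing $(u_r,u_{r+1})$ with $(t^{-k}u_r,t^ku_{r+1})$. Then $H(z;u')S_r^{k,a}=S_r^{k,a}H(z;u)$.
\end{prop}

\begin{proof}
The operator $\cV$ commutes with $\eta^{(s)}(z)$ for $s\ne r,r+1$. For $s=r,r+1$, let $K_s(z,x)$ be the operator that first makes the substitutions of both $\cV$ and $\eta^{(s)}(z)$, and then multiplies by both $\Omega$-factors. Put
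\[
\varphi(z)=\prod_i\frac{1-zx_i/t}{1-zx_i},\qquad \psi(z)=\prod_i\frac{1-tzx_i/q}{1-zx_i/q},
\]
and denote expansions at $z=0$ and $z=\infty$ by subscripts. Then
\begin{align*}
\cV\eta^{(r)}(z)&=\varphi_0K_r,&\eta^{(r)}(z)\cV&=t^k\varphi_\infty K_r,\\
\cV\eta^{(r+1)}(z)&=\psi_0K_{r+1},&\eta^{(r+1)}(z)\cV&=t^{-k}\psi_\infty K_{r+1}.
\end{align*}
Let $\delta(z)=\sum_{m\in\mathbb Z}z^m$. By partial fractions, $\cV H(z;u)-H(z;u')\cV=\sum_i(T_i+T_i')$, where
\begin{align*}
T_i&=u_r(1-1/t)\,\delta(zx_i)\,K_r(1/x_i,x)\prod_{j\ne i}\frac{x_i-x_j/t}{x_i-x_j},\\
T_i'&=u_{r+1}(1-t)\,\delta(zx_i/q)\,K_{r+1}(q/x_i,x)\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.
\end{align*}
Fix the power of $z$ and the degrees in the $Z_s$. With the other variables on the unit circle, $\Delta(x)T_i'$ is holomorphic in $qt<|x_i|<1/t$. So the substitution $x_i\mapsto qx_i$ preserves the constant term of $\Delta(x)(x_1\cdots x_k)^aT_i'$.

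This substitution turns $K_{r+1}(q/x_i,x)$ into $K_r(1/x_i,x)$. Indeed, both operators then shift $Z_r$ by $X-(1-q)x_i$ and $Z_{r+1}$ by $-X$, and the arguments of their $\Omega$-factors differ by
\[
x_i^{-1}(Z_{r+1}-Z_r/h)\big((1-1/t)+\kappa h(1/q-1)\big)=0 .
\]
It also turns $\Delta(x)\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}$ into $t^{k-1}\Delta(x)\prod_{j\ne i}\frac{x_i-x_j/t}{x_i-x_j}$. Since $u_r(1-1/t)+q^at^{k-1}u_{r+1}(1-t)=0$, the contributions of $T_i$ and $T_i'$ cancel.
\end{proof}

Now take $u,v$ as in \eqref{uv}, and put
\begin{equation}\label{defw}
w=(v_1,\dots,v_n,1),\qquad S=S_n^{k_n,a_n}\cdots S_1^{k_1,a_1}.
\end{equation}
Before the $r$th factor of $S$ is applied, the parameters in positions $r$ and $r+1$ are $q^{A_r}$ and $q^{A_{r+1}}t^{-k_r}$. So Proposition~\ref{screen} applies at each step, and
\begin{equation}\label{inter}
H_0(w)S=SH_0(u),\qquad pS=Sp.
\end{equation}

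\subsection{The staircase}

Let $\Lambda^0=(a_1^{k_1})+\dots+(a_n^{k_n})$. Then $u_r$ is the content of the cell $(k_{r-1}+1,A_r+1)$, and for $r\le n$, $w_r$ is the content of $(k_r+1,A_r+1)$. Moreover
\begin{equation}\label{UW}
U=w_1+\dots+w_N-MB_{\Lambda^0}.
\end{equation}

Let $d<\min_ra_r$ and $|\bl|\le d$. Attach each $\lambda^{(r)}$ to $\Lambda^0$ with its corner at $(k_{r-1}+1,A_r+1)$, and call the resulting set of cells $C$. For $r\le n$, let $\lambda^{*(r)}$ be the part of $\lambda^{(r)}$ that lies below row $k_r$. The remaining cells of $C$ form a partition $\lambda^{*(N)}$. This defines a tuple $\bl^*$, and by \eqref{UW}
\begin{equation}\label{star}
B_{\bl^*}(w)=B_{\Lambda^0}+B_\bl(u),\qquad D_{\bl^*}(w)=D_\bl(u).
\end{equation}

\begin{lem}\label{regular}
Let $|\bl|,|\bmu|\le d<\min_ra_r$.
\begin{enumerate}
\item The functions $Q_\bl(u)$ and $Q_\bmu(v)$ are regular, and $c_\bl(u)$ and $\cN_{\bmu\bmu}(v,v)$ are nonzero. If $|\bl|<d$, then every $\pi(\bl,\square)$ is finite and nonzero at $u$.
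\item If $D_\bn(w)=D_{\bl^*}(w)$, then $\bn=\bl^*$. In particular $Q_{\bl^*}(w)$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $r\ne s$, each of $u_r/u_s$ and $v_r/v_s$ either involves $b$ or has a $q$-exponent of absolute value greater than $d$. Hence $B_\bl(u)$ determines $\bl$, $B_\bmu(v)$ determines $\bmu$, and no factor linking two different components vanishes. The factors within one component do not vanish either.

(2) Place $\nu^{(r)}$ with its corner at the cell of content $w_r$. The hypothesis says that these diagrams tile $C$. Let $r\le n$. Column $A_r$ of $C$ has height $k_r$, so $\nu^{(N)}$ cannot meet $\lambda^{*(r)}$. Thus $\nu^{(N)}\subset\lambda^{*(N)}$. Column $A_r+d+1$ of $C$ has height $k_{r-1}\le k_r$, so $\nu^{(r)}$ stays to the left of it. Thus $\nu^{(r)}\subset\lambda^{*(r)}$. Comparing sizes gives $\bn=\bl^*$.
\end{proof}

\subsection{Joining the partitions}

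Suppose that $\ell(\lambda^{(r)})\le k_r-k_{r-1}$ for $r\le n$. Then $\bl^*=(0,\dots,0,\Lambda)$, with $\Lambda$ as in \eqref{Lambda} for any large $k_N$. Put
\begin{equation}\label{defg}
\rho^r=(\Lambda_1-A_r,\dots,\Lambda_{k_r}-A_r),\qquad g_\bl=\prod_{r=1}^nh^{|\rho^r|+a_rk_r}\,\omega_{k_r}(\rho^r).
\end{equation}
Let $S^\circ f$ be the value of $Sf$ at $Z_1=\dots=Z_n=0$ and $Z_N=X_N$, where $X_N$ is now an arbitrary alphabet. Explicitly,
\begin{equation}\label{Scirc}
S^\circ f=\CT\, f[X_1,X_2-X_1,\dots,X_N-X_n]\prod_{r=1}^n\Delta(x^{(r)})\,\Omega[\kappa hX_{r+1}\ov X_r]\prod_i(x_i^{(r)})^{a_r}.
\end{equation}
The case $\bl=\bz$ of the next result is the integral formula of \cite{AOS}.

\begin{prop}\label{join}
If $\ell(\lambda^{(r)})\le k_r-k_{r-1}$ and $a_r>|\bl|$ for $r\le n$, then $S^\circ Q_\bl(u)=g_\bl Q_\Lambda$.
\end{prop}

\begin{proof}
Setting $Z_1=\dots=Z_n=0$ intertwines $H_0(w)$ with $w_1+\dots+w_n+\eta_0$. By \eqref{inter} and \eqref{star}, $\eta_0$ acts on $S^\circ Q_\bl(u)$ by $D_\Lambda$. So this function is a multiple of $Q_\Lambda$, and only the coefficient remains to be found.

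The function $Q_\bl[X_1,X_2-X_1,\dots;u]$ equals $\prod_rQ_{\lambda^{(r)}}[X_r]$ plus a combination of the $\prod_rQ_{\nu^{(r)}}[X_r]$ with $\bn\succ\bl$. The contribution of $\prod_rQ_{\nu^{(r)}}[X_r]$ to \eqref{Scirc} is $f_N$, where
\[
f_1=Q_{\nu^{(1)}},\qquad f_{r+1}=Q_{\nu^{(r+1)}}\,I_{k_r,a_r}f_r .
\]
The partitions occurring in $I_{k_r,a_r}f_r$ have at most $k_r$ rows, and later steps only add cells. So every $Q_\rho$ occurring in $f_N$ satisfies
\[
\rho_1+\dots+\rho_{k_r}\ge|\bn|_r+\Lambda^0_1+\dots+\Lambda^0_{k_r}\qquad(r\le n).
\]
For $\rho=\Lambda$ this excludes $\bn\succ\bl$. For $\bn=\bl$ equality holds, so the multiplications after step $r$ add no cells to the first $k_r$ rows. The partition taken from $f_r$ must therefore be $\rho^r$. Each multiplication then forms a union of two partitions and has coefficient $1$. Now \eqref{Ika} gives $g_\bl$.
\end{proof}

Taking $\bl=\bz$ and $X_N=(b-1)/(1-t)$, and using \cite[VI, (6.17)]{Mac}, we get
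\begin{equation}\label{ctW}
\CT\, W=g_\bz\prod_{(i,j)\in\Lambda^0}\frac{bt^{i-1}-q^{j-1}}{1-q^{\Lambda^0_i-j+1}t^{(\Lambda^0)'_j-i}}.
\end{equation}

\section{The Pieri formula}\label{s-pieri}

\begin{lem}\label{const}
Under the hypotheses of Proposition~\ref{join},
\[
S^\circ J_\bl(u)=\frac{g_\bz}{c_{\Lambda^0}}\,J_\Lambda\prod_{\square\in\bl}\prod_{i=1}^n(1-w_i/\chi_\square).
\]
\end{lem}

\begin{proof}
Write $c_\Lambda=\prod_{(i,j)\in\Lambda}(-q^{1-j})(1-q^{a+1}t^l)$, where $a,l$ are the arm and leg of $(i,j)$. The cells of $\lambda^{(r)}$ keep their arms and legs in $\Lambda$, and contribute $q^{-A_r|\lambda^{(r)}|}c_{\lambda^{(r)}}$.

The cells of $\Lambda^0$ split into rectangles indexed by the pairs $r<s$. The rectangle $(r,s)$ consists of the cells $(k_{r-1}+i,A_s+j)$ with $1\le i\le k_r-k_{r-1}$ and $1\le j\le a_{s-1}$. Write $B_r=u_rB_{\lambda^{(r)}}$. The sum of $q^{a+1}t^l$ over this rectangle is
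\begin{multline*}
\frac1t\Big(\sum_iu_rq^{\lambda_i^{(r)}}t^{1-i}\Big)\Big(\sum_ju_s^{-1}t^{(\lambda^{(s)})'_j}q^{1-j}\Big)\\
=\frac1t\Big(\frac{u_r-w_r}{1-1/t}-(1-q)B_r\Big)\Big(\frac{u_s^{-1}-w_{s-1}^{-1}}{1-1/q}-(1-t)\ov B_s\Big).
\end{multline*}
It exceeds its value at $\bl=\bz$ by
\[
\big(u_r\ov B_s+hB_r/u_s-MB_r\ov B_s\big)-w_r\ov B_s-hB_r/w_{s-1}.
\]
By \eqref{defE},
\[
\frac{c_\Lambda}{c_{\Lambda^0}}=\prod_rq^{-A_r|\lambda^{(r)}|}c_{\lambda^{(r)}}\prod_{r<s}\cN_{\lambda^{(s)}\lambda^{(r)}}(u_r/u_s)\,\Omega[w_r\ov B_s+hB_r/w_{s-1}].
\]
By \eqref{norm} and \eqref{defg},
\[
\frac{g_\bl}{g_\bz}=\prod_r\prod_{\square\in\lambda^{(r)}}\prod_{i=r}^n\frac{h(1-\chi_\square/w_i)}{1-h\chi_\square/w_i}.
\]
Divide the first ratio by the second and multiply by $\prod_{\square,i}(1-w_i/\chi_\square)$. Apart from the $c_{\lambda^{(r)}}$ and the Nekrasov factors, a cell of $\lambda^{(r)}$ contributes
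\[
q^{-A_r}\prod_{i=r}^n\Big(-\frac{w_i}{h\chi_\square}\Big)=\prod_{s>r}\Big(-\frac{u_s}{h\chi_\square}\Big),
\]
since $w_i=q^{a_i}u_{i+1}$. The result is therefore $c_\bl(u)$, and the lemma follows from Proposition~\ref{join}.
\end{proof}

\begin{prop}\label{pieri}
For indeterminates $u_1,\dots,u_N$,
\[
pJ_\bl(u)=\sum_\square\pi(\bl,\square)J_{\bl+\square}(u),\qquad
H_1(u)J_\bl(u)=(1-1/t)\sum_\square\chi_\square\,\pi(\bl,\square)J_{\bl+\square}(u).
\]
\end{prop}

\begin{proof}
The second formula follows from the first and \eqref{comm}. The first is an identity of rational functions of the $u_r/u_{r+1}$. So it suffices to check it at the points \eqref{uv} with all $a_r$ and all $k_r-k_{r-1}$ greater than $|\bl|+1$, as these are Zariski dense.

At such a point, expand $pJ_\bl(u)$ in the $J_\bn(u)$ and apply $S^\circ$. We have $S^\circ p=p_1S^\circ$, and different $\bn$ join to different partitions. By Lemmas~\ref{const} and \ref{pieri1}, only $\bn=\bl+\square$ can occur, and its coefficient is
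\[
\pi(\Lambda,\square)\prod_{i=1}^n(1-w_i/\chi_\square)^{-1}.
\]
This is $\pi(\bl,\square)$, because $D_\bl(u)=w_1+\dots+w_n+D_\Lambda$.
\end{proof}

\section{The case without integration variables}\label{s-rec}

Define
\[
\Phi f=\Omega\Big[\frac{(t-q)Z_{<N}+(t/b-q)Z_N}{1-q}\Big]\,f\Big[Z_1,\dots,Z_n,Z_N+\frac{b-1}{1-t}\Big].
\]
For parameters with $\prod_rv_r=b\prod_ru_r$, put
\[
F_{\bl\bmu}(u,v)=b^{-|\bmu|}\,\cN_{\bl\bmu}(u,v)/\cN_{\bmu\bmu}(v,v).
\]

\begin{prop}\label{vertex}
Let $w_1,\dots,w_N$ be indeterminates and $v=(w_1,\dots,w_n,bw_N)$. Then
\[
\Phi J_\bl(w)=\sum_\bmu F_{\bl\bmu}(w,v)J_\bmu(v).
\]
\end{prop}

For $N=1$ this is the theorem of Carlsson, Nekrasov and Okounkov \cite{CNO}. Let $\Phi_{\bl\bmu}$ be the coefficient of $J_\bmu(v)$ in $\Phi J_\bl(w)$. We shall show that both arrays $\Phi_{\bl\bmu}$ and $F_{\bl\bmu}$ satisfy
\begin{equation}\label{rec}
\sum_\square\chi_\square^\epsilon\,\pi(\bl,\square)\,\Theta_{\bl+\square,\bmu}-\sum_\square(h\chi_\square)^\epsilon\,\pi(\bmu-\square,\square)\,\Theta_{\bl,\bmu-\square}=\frac{e_\epsilon}{t-1}\,\Theta_{\bl\bmu}
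\end{equation}
for $\epsilon=0,1$, where $e_0=1-b$ and $e_1=D_\bl-D_\bmu$. Quantities attached to $\bl$ use the first set of parameters, and those attached to $\bmu$ use $v$. Recursions of this kind for Nekrasov factors appear in \cite{KMZ}.

\subsection{The recursions for $\Phi$}

We have $\Phi p=\big(p+\frac{1-b}{t-1}\big)\Phi$. With Proposition~\ref{pieri} this gives \eqref{rec} for $\epsilon=0$.

For $r\le n$ we have $\eta^{(r)}(z)\Phi=\frac{1-t/z}{1-q/z}\Phi\eta^{(r)}(z)$. For $r=N$, let $K$ make the substitutions of both operators and then multiply by both $\Omega$-factors. Then
\[
\eta^{(N)}(z)\Phi=\frac{1-t/(bz)}{1-q/z}\,K,\qquad \Phi\eta^{(N)}(z)=\frac{1-bz/t}{1-z/t}\,K .
\]
It follows that
\[
(1-q/z)H(z;v)\,\Phi=(1-t/z)\,\Phi H(z;w).
\]
The coefficient of $z^0$ reads $(H_0(v)-qH_1(v))\Phi=\Phi(H_0(w)-tH_1(w))$. By Proposition~\ref{pieri} this is \eqref{rec} for $\epsilon=1$.

\subsection{The recursions for $F$}

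We may take $u,v$ generic with $b=\prod v_r/u_r$ and specialize afterwards, since every denominator in \eqref{rec} involves only $u$ or only $v$.

Consider $\Omega[z(D_\bl-D_\bmu)]$ as a rational function of $z$. It tends to $b$ as $z\to\infty$. By \eqref{BD} its poles $z=1/\xi$ are simple. They occur at $\xi=\chi_\square$ with $\square$ addable to $\bl$, and at $\xi=h\chi_\square$ with $\square$ removable from $\bmu$. Thus
\[
\Omega[z(D_\bl-D_\bmu)]=b+\sum_\xi\frac{R_\xi}{1-z\xi},\qquad R_\xi=\Omega[(D_\bl-D_\bmu)/\xi-1].
\]
The coefficients of $z^0$ and $z^1$ give $\sum_\xi\xi^\epsilon R_\xi=e_\epsilon$.

By \eqref{defE}, adding a cell of content $\chi$ to $\bl$ adds $D_\bmu/\chi$ to $E_{\bl\bmu}$, and adding one to $\bmu$ adds $h\chi\ov D_\bl$. In particular
\[
E_{\bmu\bmu}(v,v)-E_{\bmu-\square,\bmu-\square}(v,v)=D_{\bmu-\square}/\chi+h\chi\ov D_\bmu .
\]
Hence
\begin{align*}
(t-1)\,\pi(\bl,\square)\,F_{\bl+\square,\bmu}/F_{\bl\bmu}&=R_\chi,\\
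(t-1)\,\pi(\bmu-\square,\square)\,F_{\bl,\bmu-\square}/F_{\bl\bmu}&=b\,\Omega[h\chi(\ov D_\bl-\ov D_\bmu)-1]=-R_{h\chi},
\end{align*}
where the last step is \eqref{flip}. This proves \eqref{rec} for $F$.

\subsection{Uniqueness}

\begin{proof}[Proof of Proposition~\ref{vertex}]
The array $\Theta_{\bl\bmu}=\Phi_{\bl\bmu}-F_{\bl\bmu}(w,v)$ satisfies \eqref{rec}. We first find two families of zero entries.

(a) \emph{$\Theta_{\bl\bmu}=0$ if $|\bmu|_n<|\bl|_n$.} The operator $\Phi$ does not lower the total degree in $Z_1,\dots,Z_n$, so $\Phi_{\bl\bmu}=0$ by triangularity. For $F$, some $r\le n$ has $\lambda^{(r)}\not\subset\mu^{(r)}$, and $v_r=w_r$. But $\cN_{\lambda\mu}(1)=0$ whenever $\lambda\not\subset\mu$. Indeed, if $j$ is maximal with $\lambda'_j>\mu'_j$, then the cell $(\mu'_j+1,j)$ of $\lambda$ gives a zero factor.

(b) \emph{$\Theta_{\bl\bl}=0$ if $\lambda^{(N)}=0$.} In this case $Q_\bl(w)$ involves neither $Z_N$ nor $w_N$, and it is the lowest degree part of $\Phi Q_\bl(w)$. Therefore
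\[
\Phi_{\bl\bl}=\frac{c_\bl(w)}{c_\bl(v)}=\prod_{\square\in\bl}\frac{w_N-h\chi_\square}{v_N-h\chi_\square}=F_{\bl\bl}(w,v).
\]

Suppose that $\Theta\ne0$. By (a) we can choose a nonzero entry with $|\bmu|_n-|\bl|_n$ minimal. Fix the first $n$ components of this $\bl$ and this $\bmu$, and write $\Theta(\rho,\sigma)$ for the entry with last components $\rho$ and $\sigma$. By minimality, only cells in the last component contribute to \eqref{rec}.

First let $\rho=0$. The only addable cell has content $w_N$. We eliminate its term by subtracting $w_N$ times the relation for $\epsilon=0$ from the relation for $\epsilon=1$. This expresses
\[
(e_1-w_Ne_0)\,\Theta(0,\sigma)=M\big(B_\bmu(v)-B_\bl(w)\big)\Theta(0,\sigma)
\]
as a combination of the $\Theta(0,\sigma-\square)$. The coefficient vanishes only if $\bmu=\bl$, and then (b) applies. By induction $\Theta(0,\sigma)=0$ for all $\sigma$.

Now assume that $\Theta(\rho,\sigma)=0$ for all $|\rho|=m$ and all $\sigma$. Then \eqref{rec} becomes
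\[
\sum_\square\chi_\square^\epsilon\,\pi(\bl,\square)\,\Theta(\rho+\square,\sigma)=0\qquad(\epsilon=0,1).
\]
Here $\pi(\bl,\square)=\pi(\rho,\square)\,\zeta_\square$, where $\zeta_\square=\Omega[\sum_{r\le n}w_rD_{\lambda^{(r)}}/\chi_\square]\ne0$ depends only on the cell. Apply Lemma~\ref{span} to $f_\nu=\Theta(\nu,\sigma)\prod_{\square\in\nu}\zeta_\square$. It gives $\Theta(\nu,\sigma)=0$ for $|\nu|=m+1$. So all $\Theta(\rho,\sigma)$ vanish, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{s-A}

Let $u,v,w$ be as in \eqref{uv} and \eqref{defw}, and let $d<\min_ra_r$.

\begin{lem}\label{SJ}
There is a constant $C_0$ such that $SJ_\bl(u)=C_0J_{\bl^*}(w)$ for all $|\bl|\le d$.
\end{lem}

\begin{proof}
By \eqref{inter} and \eqref{star}, $H_0(w)$ acts on $SJ_\bl(u)$ by $D_{\bl^*}(w)$. This eigenvalue is simple by Lemma~\ref{regular}(2). For $\bl=\bz$,
\[
c_{\bz^*}(w)=c_{\Lambda^0}\prod_{r\le n}\prod_{\square\in\Lambda^0}(1-w_r/\chi_\square)\ne0,
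\]
because $(k_r+1,A_r+1)\notin\Lambda^0$. So $S1=C_0J_{\bz^*}(w)$ for some $C_0$.

Suppose that the claim holds for some $\bl$ with $|\bl|<d$, and let $\square$ be addable to $\bl$. The tuple $\bn=(\bl+\square)^*$ is $\bl^*$ with a cell of the same content added, which we also call $\square$. By Lemma~\ref{regular}(2), the projector
\[
\mathcal P=\prod_{|\bmu|=|\bn|,\ \bmu\ne\bn}\frac{H_0(w)-D_\bmu(w)}{D_\bn(w)-D_\bmu(w)}
\]
is regular at $w$. The same lemma shows that no other addable cell of $\bl^*$ has content $\chi_\square$. So $\pi(\bl^*,\square)$ is regular at $w$, and by \eqref{star} it equals $\pi(\bl,\square)$. Proposition~\ref{pieri} therefore specializes to
\[
\mathcal P\,pJ_{\bl^*}(w)=\pi(\bl,\square)J_\bn(w).
\]
Now apply $\mathcal P$ to $SpJ_\bl(u)=C_0\,pJ_{\bl^*}(w)$, and expand $pJ_\bl(u)$ by Proposition~\ref{pieri}. We obtain $\pi(\bl,\square)SJ_{\bl+\square}(u)=C_0\pi(\bl,\square)J_\bn(w)$. Since $\pi(\bl,\square)\ne0$, the induction is complete.
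\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $d=\max(|\bl|,|\bmu|)$. In the composition $\Phi S$, the shift of $Z_{r+1}$ by $X_{r+1}$ acts on the $\Omega$-factor of $S_r^{k_r,a_r}$ and produces $\Omega[\kappa hX_{r+1}\ov X_r]$. These factors make up the last two products in \eqref{weight}. The remaining $\Omega$-factors and shifts are those of \eqref{defO}. Hence $\CT WO_{\bl\bmu}$ is the coefficient of $Q_\bmu(v)$ in $\Phi SQ_\bl(u)$.

By Lemma~\ref{regular}, the part of degree $|\bmu|$ of Proposition~\ref{vertex} for $\bl^*$ can be specialized to our $w$. With Lemma~\ref{SJ} this gives
\[
\CT\, WO_{\bl\bmu}=C_0\,\frac{c_\bmu(v)}{c_\bl(u)}\,F_{\bl^*\bmu}(w,v).
\]
From \eqref{defE}, \eqref{UW}, \eqref{star} and $h\ov M=M$ we find
\[
E_{\bl^*\bmu}(w,v)=E_{\bl\bmu}(u,v)+V\,\ov B_{\Lambda^0}.
\]
Thus $F_{\bl^*\bmu}(w,v)=\Omega[-V\ov B_{\Lambda^0}]\,F_{\bl\bmu}(u,v)$. The constant $C_0\,\Omega[-V\ov B_{\Lambda^0}]$ does not depend on $\bl$ or $\bmu$. Taking $\bl=\bmu=\bz$ shows that it equals $\CT W$.
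\end{proof}

\section{Proof of Theorem~\ref{thmD}}\label{s-D}

In this section $P_\rho$ and $Q_\rho$ are the Jack polynomials with parameter $1/\gamma$.

\subsection{A quadratic analogue of Kadell's integral}

Rains \cite{Rains} has quadratic transformations of elliptic Selberg integrals. The next formula may be a limit of one of them, but we have not seen it stated.

\begin{prop}\label{quad}
Let $\gamma>0$ and $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$. For every partition $\Lambda$ with $\ell(\Lambda)\le k$,
\begin{multline}\label{e-quad}
\int_{[0,1]^k}P_\Lambda\big(y_1(1-y_1),\dots,y_k(1-y_k)\big)\prod_iy_i^{\alpha-1}(1-y_i)^{\beta-1}\prod_{i<j}|y_i-y_j|^{2\gamma}\,dy\\
=P_\Lambda(1^k)\,G_{k,\Lambda}(\alpha,\beta).
\end{multline}
\end{prop}

\begin{proof}
By continuity and analyticity we may assume that $\gamma$ is irrational and $\alpha,\beta>0$. Let $L_{k,\Lambda}(\alpha,\beta)$ be the left side of \eqref{e-quad}. Put $\sigma=\alpha+\beta$ and $R=L_{k,\Lambda}/L_{k,0}$.

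\emph{Polynomiality.} By Kadell's integral \cite{Kad97}, the normalized Selberg average of $P_\rho(y)$ is
\begin{equation}\label{kadell}
P_\rho(1^k)\prod_{(i,j)\in\rho}\frac{\alpha+(k-i)\gamma+j-1}{\sigma+(2k-i-1)\gamma+j-1}\qquad(\ell(\rho)\le k).
\end{equation}
So for fixed $\sigma$, $R$ is a polynomial in $\alpha$ of degree at most $2|\Lambda|$.

\emph{Roots.} Sergeev and Veselov \cite[Theorem 2]{SV} proved that the $P_\rho$ with $(i,j)\in\rho$ span the kernel of the homomorphism on $\cR$ given by
\[
p_m\mapsto \xi_1^m+\dots+\xi_{i-1}^m-\gamma^{-1}(\tau_1^m+\dots+\tau_{j-1}^m).
\]
This homomorphism intertwines the endomorphism of $\cR$ induced by $y\mapsto y-y^2$ with the same substitution in the $\xi$'s and $\tau$'s. Its kernel is therefore stable under that endomorphism. Hence for $(i,j)\in\Lambda$, the function $P_\Lambda(y-y^2)$ is a combination of $P_\rho(y)$ with $(i,j)\in\rho$. By \eqref{kadell}, $R$ is divisible by $\alpha+(k-i)\gamma+j-1$.

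The symmetry $y\mapsto1-y$ gives the same factors with $\beta=\sigma-\alpha$ in place of $\alpha$. These $2|\Lambda|$ roots are distinct, so they determine $R$ up to a function of $\sigma$. By Selberg's formula, $L_{k,0}$ is $\prod_i\Gamma(\alpha+(k-i)\gamma)\Gamma(\beta+(k-i)\gamma)$ times a function of $\sigma$. So $L_{k,\Lambda}$ is $\prod_i\Gamma(\alpha+\theta_i)\Gamma(\beta+\theta_i)$ times a function of $\sigma$. Thus the ratio of the two sides of \eqref{e-quad} is a continuous function $\phi_{k,\Lambda}(\sigma)$ of $\sigma>0$ alone.

\emph{An additional point.} We prove $\phi_{k,\Lambda}=1$ by induction on $k+|\Lambda|$. The case $k=0$ is trivial. If $\Lambda_k>0$, both sides of \eqref{e-quad} are unchanged when $(\Lambda,\alpha,\beta)$ is replaced by $(\Lambda-(1^k),\alpha+1,\beta+1)$.

If $\Lambda_k=0$, we multiply both sides by $\alpha$ and let $\alpha\to0$. On the left, the smallest $y_i$ concentrates at $0$, and the limit is $kL_{k-1,\Lambda}(2\gamma,\beta)$. On the right $\theta_k=0$, and \eqref{defG} gives
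\[
\lim_{\alpha\to0}\frac{\alpha\,G_{k,\Lambda}(\alpha,\beta)}{G_{k-1,\Lambda}(2\gamma,\beta)}
=\frac{k\,\Gamma(k\gamma)}{\Gamma(\gamma)}\prod_{i<k}\frac{\Gamma(\theta_i)}{\Gamma(\theta_i+\gamma)}
=\frac{k\,P_\Lambda(1^{k-1})}{P_\Lambda(1^k)}.
\]
The last step uses the evaluation formula \cite[VI, (10.20)]{Mac} in the form
\[
P_\Lambda(1^k)=\prod_{i=1}^k\frac{\Gamma(\gamma)}{\Gamma(i\gamma)}\prod_{i<j}\frac{\Gamma(\theta_i-\theta_j+\gamma)}{\Gamma(\theta_i-\theta_j)}.
\]
Hence $\phi_{k,\Lambda}(\beta)=\phi_{k-1,\Lambda}(\beta+2\gamma)=1$.
\end{proof}

\subsection{The limit $q\to1$}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $t=q^\gamma$. We first check that $Q_\bl(u)$ has a limit as $q\to1$. The entries of $H_0(u)$ that move degree between alphabets are $O((1-q)^3)$, since each of their terms contains a factor $(1-q^l)(1-t^{-m})(1-h^{-m})$. For $\bn\succ\bl$,
\[
\lim_{q\to1}\frac{D_\bn(u)-D_\bl(u)}{M(1-q)}=\sum_{r=1}^n\big(|\bn|_r-|\bl|_r\big)\big(a_r+\gamma(k_r-k_{r-1})\big)+\varepsilon,
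\]
where $\varepsilon$ is the difference between the sums of $j-1-\gamma(i-1)$ over the cells of $\bn$ and of $\bl$. We have $|\varepsilon|\le(1+\gamma)|\bl|^2<\min_ra_r$, so the limit is positive. The triangular recursion for the $e_{\bl\bn}$ now shows that they converge.

By continuity, Proposition~\ref{join} holds for $t=q^\gamma$ with $q$ near $1$. Its left side is computed by finitely many multiplications and operators $I_{k_r,a_r}$. By \eqref{Ika} and the Cauchy and orthogonality formulas for Jack polynomials \cite[VI, \S10]{Mac}, these operators converge to their analogues for the weight $W^{(\gamma)}$. Therefore
\begin{multline*}
\CT\, W^{(\gamma)}Q^{(\gamma)}_\bl[X_1,X_2-X_1,\dots,X_N-X_n]\\
=Q_\Lambda[X_N]\prod_{r=1}^n\prod_{i=1}^{k_r}\frac{\Gamma(\Lambda_i-A_r+(k_r-i+1)\gamma)}{\Gamma(\gamma)\Gamma(\Lambda_i-A_r+(k_r-i)\gamma+1)}.
\end{multline*}
Put $X_N=\sum_iy_i(1-y_i)$ and integrate by Proposition~\ref{quad}. Since
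\[
Q_\Lambda(1^k)=\prod_{(i,j)\in\Lambda}\frac{j-1+(k-i+1)\gamma}{\Lambda_i-j+1+(\Lambda'_j-i)\gamma},
\]
the theorem follows.
\end{proof}

\end{document}
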